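\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\kmG}{\mathcal{G}}
\newcommand{\kmP}{\mathcal{P}}
\newcommand{\kmH}{\mathcal{H}}
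\newcommand{\oX}{\overline{X}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Logarithmic derivatives and Luna's axioms]{Logarithmic derivatives and Luna's axioms for spherical subgroups of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pezzini's theorem that the homogeneous spherical datum of a spherical subgroup of finite type of a Kac-Moody group satisfies Luna's axioms and is of finite type. We compute the valuation cone from logarithmic derivatives of Borel eigenvectors, and deduce the hardest inequality from the Serre relations. The proof uses no localization and no classification result, and it does not assume the finite-dimensional case.
\end{abstract}

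\maketitle

\section{Introduction}

Let $G/H$ be a homogeneous space of a connected reductive complex group, and suppose that it is {\em spherical}, i.e.\ that it contains an open orbit of a Borel subgroup. Its weight lattice, its colors and its spherical roots are tied together by a short list of axioms, due to Luna \cite{Lu01}. The most delicate one is (A1). It says that a color moved by a simple spherical root is non-positive on all spherical roots, apart from the simple roots that move it. Luna obtained it from the classification of wonderful varieties of rank $2$. Knop \cite{Kn14} later gave an argument without tables, based on localization at spherical roots.

In \cite{Pe17} Pezzini attached the same invariants to {\em spherical subgroups of finite type} $\kmH$ of a Kac-Moody group $\kmG$. Up to conjugation $\kmH$ lies in a parabolic subgroup $\kmP$ with finite-dimensional Levi subgroup $L$, and $X=\kmP/\kmH$ is a spherical $L$-variety, on which $\kmP$ acts through an algebraic group $P$. The main theorem, \cite[Theorem~17.5]{Pe17}, states that the resulting {\em homogeneous spherical datum} satisfies Luna's axioms, together with a finiteness condition.

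The proof in loc.cit.\ is the only one we know of. It establishes the convexity of the valuation cone by a topological argument on colored fans, classifies $P$-equivariant morphisms, and develops two kinds of localization. This reduces (A1) to rank $2$, where it is settled by a case analysis relying on the classification of spherical modules. The hardest case is that of the colors which are added formally, one for each simple root outside $L$, and are not divisors of $X$. The recent paper \cite{Pe26} builds an embedding theory on the cone constructed in \cite{Pe17}. Among other things it identifies this cone with the image of the set of $P$-invariant valuations.

The purpose of the present paper is to prove the theorem, for an arbitrary generalized Cartan matrix, by a direct computation with vector fields (see Theorem~\ref{thm:main}). Let $B$ be a Borel subgroup of $L$. The logarithmic derivatives of $B$-eigenvectors along negative root vectors provide coordinates on the open $B$-orbit of $X$. Differentiating once more we obtain an algebra whose $B$-weights, together with the simple roots moving two colors, cut out the valuation cone (see Theorem~\ref{thm:V}). There is much freedom in the choice of the eigenvectors, and (A1) follows by adapting this choice to the given color. If the color is a divisor, we take an eigenvector that does not vanish on it. If it is the formal color of a simple root $\alpha$, the order of vanishing is replaced by a degree along the root subgroup of $-\alpha$, and this degree is bounded by the Serre relations.

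Several ingredients have earlier sources. The coordinates are a form of the local structure theorem of Brion, Luna and Vust \cite{BLV86}, which Knop proved using logarithmic derivatives in \cite{Kn94}. For reductive groups, reading the valuation cone off the local structure and the Lie algebra goes back to \cite{BP87,Br90}; see also \cite[Section~5]{KKSS15}. The facts in Lemma~\ref{lemma:types} are known, see \cite{De70}, \cite{Lu97}, \cite[Section~2]{Kn14}, \cite[Lemma~5.4]{Pe17} and \cite[Proposition~1]{AZ22}. The closest work in technique is that of Avdeev and Zhgoon \cite[Proposition~2 and Theorem~3]{AZ22}. They observe that one color of type $(a)$ may be left out when applying the local structure theorem, and they describe the $B$-normalized locally nilpotent derivations on the resulting chart. Lemma~\ref{lemma:frame} is a version of their observation. What we add is the description of the cone by an arbitrary {\em frame}, its application to (A1), and the degree estimate for the formal colors. No result of the papers just mentioned is assumed: the general facts we need are listed in Section~\ref{s:notation}.

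In Section~\ref{s:types} we study the colors moved by one simple root, and in Sections~\ref{s:frames} and~\ref{s:sigma} we compute the valuation cone. Section~\ref{s:relations} contains the relations between spherical roots and colors, Section~\ref{s:axioms} the main theorem, and Section~\ref{s:example} an example. The independence of the datum from $\kmP$ and its invariance under conjugation are separate results \cite[Theorems~13.1 and~18.2]{Pe17}, which we neither use nor reprove.

\section{Notation and basic assumptions}\label{s:notation}

We work over $\CC$, and Lie algebras are denoted by fraktur letters. Let $\kmG$ be a minimal Kac-Moody group \cite[Section~7.4]{Ku02}, with maximal torus $T$ and linearly independent simple roots $S$. Let $\kmP$ be the parabolic subgroup containing the negative Borel subgroup and associated with a subset $S_P\subseteq S$ of finite type. Let $L\supseteq T$ be its Levi subgroup, $B$ the positive Borel subgroup of $L$, and $\Phi^+$ the set of positive roots of $L$.

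As in \cite[Sections~10 and~11]{Pe17}, we fix a finite-dimensional algebraic quotient $P$ of $\kmP$ with Levi subgroup $L$, and a closed subgroup $H\subseteq P$ such that $X=P/H$ has an open $B$-orbit $X_0$. The subgroups $\kmH\subseteq\kmP$ obtained as inverse images of such $H$ are the {\em standard spherical subgroups of finite type}. A general spherical subgroup of finite type is by definition conjugate to a standard one, and is given the datum of the latter. So it suffices to consider $\kmH$.

For $\gamma\in\Phi^+$ choose an $\mathfrak{sl}_2$-triple $(e_\gamma,\gamma^\vee,f_\gamma)$. For $\alpha\in S\sm S_P$ let $f_\alpha\in\fp$ be the image, possibly zero, of the Chevalley generator of weight $-\alpha$. All the elements $f_\gamma$ with $\gamma\in\Phi^+\cup S$ are nilpotent. Since $\fp$ is a quotient of a parabolic subalgebra of the Kac-Moody algebra, it has the following properties.
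\begin{itemize}
\item[(K1)] The Lie algebra $\fp$ is generated by $\fb$ and the $f_\alpha$ with $\alpha\in S$.
\item[(K2)] We have $[e_\beta,f_\alpha]=0$ if $\beta\in S_P$ and $\alpha\in S$ are distinct.
\item[(K3)] We have $(\ad f_\alpha)^{1-\langle\alpha^\vee,\beta\rangle}f_\beta=0$ if $\alpha,\beta\in S$ are distinct.
\end{itemize}

We use four standard facts on algebraic groups. A normal $L$-variety with an open $B$-orbit has finitely many $L$-orbits (see \cite[Section~25]{Ti11}). Orbits of $B$ are affine. The units of $\CC[P]$ are scalar multiples of characters \cite[Proposition~1.2]{KKV89}. Finally, $P$ has a finite connected cover with factorial coordinate ring \cite[Proposition~4.6]{KKLV89}. Passing to this cover changes neither $X$ nor $\fp$ nor the invariants below, so we assume that $\CC[P]$ is factorial.

Let us recall these invariants. The lattice $\Xi$ consists of the weights of the $B$-eigenvectors of $\CC(X)$. An eigenvector $\varphi_\chi$ of weight $\chi\in\Xi$ is unique up to a scalar. We normalize it to be $1$ at a fixed point of $X_0$, so that these functions span a copy of the group algebra $\CC[\Xi]$ in $\CC[X_0]$. A discrete $\QQ$-valued valuation $v$ of $\CC(X)$ over $\CC$ defines the element $\rho(v)\colon\chi\mapsto v(\varphi_\chi)$ of $N=\Hom_\ZZ(\Xi,\QQ)$. For a prime divisor $D$ we write $\rho(D)=\rho(\Ord_D)$.

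Let $\Div$ be the finite set of $B$-stable prime divisors of $X$. Their union is $X\sm X_0$, because $X_0$ is affine. A root $\alpha\in S$ {\em moves} $D\in\Div$ if $D$ is not stable under $\exp(\CC f_\alpha)$, and $\Div(\alpha)$ denotes the set of such $D$.

\begin{definition}\label{def:colors}
The {\em colors} are the elements of $\Div$ and one {\em formal color} $D_\alpha^\infty$ for each $\alpha\in S\sm S_P$. The latter is declared to be moved by $\alpha$ only, and
\[
\rho(D_\alpha^\infty)=\alpha^\vee|_\Xi-\sum_{D\in\Div(\alpha)}\rho(D).
\]
We denote by $S^p$ (resp.\ $S^a$) the set of simple roots moving no color (resp.\ two colors).
\end{definition}

Notice that $S^p\subseteq S_P$. By Lemma~\ref{lemma:types} the above sum has at most one term, so this agrees with \cite[Definition~11.2]{Pe17}.

A normal $P$-variety $\oX$ containing $X$ as an open orbit is a {\em $P$-toroidal embedding} if no element of $\Div$ has a $P$-orbit in its closure. For an $L$-orbit $Y\subseteq\oX$, let $\Cone_Y\subseteq N$ be the convex cone generated by the $\rho(D)$, where $D$ runs over the $B$-stable prime divisors of $\oX$ containing $Y$.

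\begin{definition}\label{def:sigma}
Let $\oX$ be a complete $P$-toroidal embedding. The {\em valuation cone} $V(\oX)$ is the union of the cones $\Cone_Y$ over the $L$-orbits $Y$ with $P$-stable closure. The set $\Sigma$ of {\em spherical roots} is the minimal set of primitive elements of $\Xi$ such that $V(\oX)$ is cut out by the inequalities $\langle-,\sigma\rangle\leq0$ for $\sigma\in\Sigma$. The set of colors moved by some root in $S\cap\Sigma$ is denoted by $\A$.
\end{definition}

That $\Sigma$ exists and does not depend on $\oX$ will be part of what we prove.

\section{Logarithmic derivatives and types of simple roots}\label{s:types}

The Lie algebra $\fp$ acts by derivations on $\CC(P)\supseteq\CC(X)$, via left translations. Let $\Eig$ be the multiplicative group of eigenvectors of $B\times H$ in $\CC(P)$, where $H$ acts on the right. It contains all $\varphi_\chi$. We denote by $\lambda(s)$ the $B$-weight of $s\in\Eig$.

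For $D\in\Div$ let $s_D\in\CC[P]$ be an equation of the pull-back of $D$. Then $s_D\in\Eig$. Indeed, any $g\in B\times H$ multiplies $s_D$ by a scalar times a character $\kappa$ of $P$. The functions $\kappa^ns_D$ are proportional to the $g^ns_D$, so they span a finite-dimensional space, and $\kappa$ is trivial. The divisor of any $s\in\Eig$ is the pull-back of a divisor $\sum_{D\in\Div}\Ord_D(s)D$ of $X$. Hence $s$ is the product of a unit and of the functions $s_D^{\Ord_D(s)}$.

\begin{definition}
For $\gamma\in\Phi^+\cup S$ and $s\in\Eig$ we set $\ell_\gamma(s)=(f_\gamma s)/s$. For $\alpha\in S$ and $D\in\Div$ we set $y_{\alpha,D}=\ell_\alpha(s_D)$, and we denote by $W_\alpha$ the linear span of $\ell_\alpha(\Eig)$.
\end{definition}

The function $\ell_\gamma(s)$ is $H$-invariant, lies in $\CC[X_0]$, and has $T$-weight $-\gamma$. Since $f_\gamma$ kills the units of $\CC[P]$, we have
\begin{equation}\label{eq:additive}
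\ell_\gamma(s)=\sum_{D\in\Div}\Ord_D(s)\,\ell_\gamma(s_D).
\end{equation}
For $\delta\in\Phi^+$ we have $e_\delta s=0$, whence
\begin{equation}\label{eq:e}
e_\delta\ell_\gamma(s)=([e_\delta,f_\gamma]s)/s,\qquad\text{in particular}\qquad e_\delta\ell_\delta(s)=\langle\delta^\vee,\lambda(s)\rangle.
\end{equation}

The function $y_{\alpha,D}$ has at most a simple pole along $D$, and no other pole on $X$. If it has no pole, then $f_\alpha$ preserves the ideal $(s_D)$, so $\alpha$ does not move $D$. If $\alpha$ does not move $D$, then $s_D$ has no zero on a general orbit of $\exp(\CC f_\alpha)$ in $P$. It is then constant on such an orbit, and $y_{\alpha,D}=0$. Therefore {\em $y_{\alpha,D}$ has a simple pole along $D$ if $D\in\Div(\alpha)$, and is zero otherwise}. In particular the $y_{\alpha,D}$ with $D\in\Div(\alpha)$ form a basis of $W_\alpha$.

For $\alpha\in S_P$ put $c_{\alpha,D}=e_\alpha y_{\alpha,D}=\langle\alpha^\vee,\lambda(s_D)\rangle$. As $s_D$ is a highest weight vector of the rational $L$-module $\CC[P]$, this is a non-negative integer. It is positive exactly when $f_\alpha s_D\neq0$, i.e.\ when $D\in\Div(\alpha)$. Applying $e_\alpha$ to (\ref{eq:additive}), with $\gamma=\alpha$ and $s=\varphi_\chi$, gives
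\begin{equation}\label{eq:coroot}
\alpha^\vee|_\Xi=\sum_{D\in\Div(\alpha)}c_{\alpha,D}\,\rho(D)\qquad(\alpha\in S_P).
\end{equation}

Finally, let $W_\alpha^0$ be the kernel of the non-zero linear form $e_\alpha\colon W_\alpha\to\CC$ if $\alpha\in S_P\sm S^p$. For the other $\alpha\in S$ let $W_\alpha^0=W_\alpha$.

\begin{lemma}\label{lemma:types}
Let $\alpha\in S$.
\begin{enumerate}
\item\label{types:W} The root $\alpha$ moves at most two colors. If $\alpha\in S^a$ then $\alpha\in\Xi$ and $W_\alpha^0=\CC\varphi_{-\alpha}$. Otherwise $W_\alpha^0=0$.
\item\label{types:a} If $\alpha\in S^a$, the functionals of the two colors it moves take value $1$ on $\alpha$ and add up to $\alpha^\vee|_\Xi$. Moreover $\langle\rho(E),\alpha\rangle\leq0$ for all $E\in\Div\sm\Div(\alpha)$.
\item\label{types:b} If $\alpha\notin S^a$ moves $D\in\Div$, then $\alpha\in S_P$ and $\alpha^\vee|_\Xi=c_{\alpha,D}\,\rho(D)$, and no root in $S^a$ moves $D$.
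\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha\in S^p$ then $W_\alpha=0$. Otherwise $\alpha$ moves $1+\dim W_\alpha^0$ colors, whether or not it is in $S_P$. By (K2) and (\ref{eq:e}), the non-zero elements of $W_\alpha^0$ are $B$-eigenvectors of weight $-\alpha$. This proves part~(\ref{types:W}).

Let $\alpha\in S^a$, and expand $\varphi_{-\alpha}$ in our basis of $W_\alpha$. No coefficient is zero: if $\alpha\notin S_P$ the basis has one element, and if $\alpha\in S_P$ it has two, neither of which is killed by $e_\alpha$. So the poles of $\varphi_{-\alpha}$ on $X$ are simple, and they are exactly the elements of $\Div(\alpha)$. This gives the assertions of part~(\ref{types:a}) on $\langle\rho(D),\alpha\rangle$ for $D\in\Div$. If $\alpha\notin S_P$ the remaining assertions follow from Definition~\ref{def:colors}. If $\alpha\in S_P$, evaluating (\ref{eq:coroot}) on $\alpha$ shows that its two coefficients have sum $2$, so both are $1$.

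In part~(\ref{types:b}) the only color moved by $\alpha$ is $D$. Hence $\alpha\in S_P$, and the formula is (\ref{eq:coroot}). If $\beta\in S^a$ moved $D$ we would get $\langle\alpha^\vee,\beta\rangle=c_{\alpha,D}>0$, which is impossible for distinct simple roots.
\end{proof}

\section{Coordinates on the open $B$-orbit}\label{s:frames}

Let $\Psi$ be the set of roots in $\Phi^+$ that are not in the span of $S^p$.

\begin{definition}
A {\em frame} is a finite set $F$ of functions of the form $\ell_\gamma(s)$, with $\gamma\in\Phi^+$ and $s\in\Eig$ both allowed to vary, such that:
\begin{itemize}
\item[(F1)] the linear span of $F\cup\{1\}$ is $\fb$-stable;
\item[(F2)] for each $\gamma\in\Psi$ there is an element $u_\gamma=\ell_\gamma(s)$ of $F$ with $\langle\gamma^\vee,\lambda(s)\rangle\neq0$.
\end{itemize}
We fix such elements $u_\gamma$. We denote by $R_F$ the subalgebra of $\CC[X_0]$ generated by
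\[
F'=F\cup\bigcup_{\alpha\in S}f_\alpha F,
\]
and by $\Gamma_F$ the monoid of all $\chi\in\Xi$ such that $\varphi_\chi\in R_F$.
\end{definition}

The algebra $R_F$ is $B$-stable, by (F1) and because $[e_\beta,f_\alpha]\in\ft$ for $\beta\in S_P$ and $\alpha\in S$.

\begin{lemma}\label{lemma:frame}
Let $s$ be the product of the $s_E$ for all $E\in\Div$, or else for all $E\in\Div\sm\{D\}$, where $D$ is moved by a root in $S^a$. Then $\langle\gamma^\vee,\lambda(s)\rangle>0$ for all $\gamma\in\Psi$, and $F(s)=\{\ell_\gamma(s)\mid\gamma\in\Phi^+\}$ is a frame.
\end{lemma}
\begin{proof}
Every $\beta\in S_P\sm S^p$ moves some $E$ occurring in the product. Indeed, if $\beta$ moves the omitted divisor $D$, then $\beta\in S^a$ by Lemma~\ref{lemma:types}(\ref{types:b}), so it moves a second element of $\Div$. Thus the dominant weight $\lambda(s)$ is positive on all such $\beta^\vee$. This gives the first assertion and (F2). Property (F1) follows from (\ref{eq:e}), since for $\beta\in S_P$ the bracket $[e_\beta,f_\gamma]$ is either in $\ft$ or a multiple of $f_{\gamma-\beta}$ with $\gamma-\beta\in\Phi^+$.
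\end{proof}

We write $s_0=\prod_{E\in\Div}s_E$ for the first of these products.

\begin{proposition}\label{prop:coordinates}
Let $F$ be a frame. Then $\CC[X_0]$ and $R_F$ are polynomial rings in the variables $u_\gamma$, $\gamma\in\Psi$, over $\CC[\Xi]$ and $\CC[\Gamma_F]$ respectively. The monoid $\Gamma_F$ is generated by the $T$-weights of some non-zero elements of $F'$.
\end{proposition}
\begin{proof}
Number the elements $\gamma_1,\ldots,\gamma_n$ of $\Psi$ by non-increasing height, and write $e_i=e_{\gamma_i}$ and $u_i=u_{\gamma_i}$. By (\ref{eq:e}) the function $e_iu_i$ is a non-zero constant. For $j<i$ we have $e_ju_i=0$, because $[e_j,f_{\gamma_i}]$ is zero or a positive root vector.

Let $R$ be $\CC[X_0]$ or $R_F$, and let $R_i$ be the common kernel of $e_1,\ldots,e_i$ in $R$. The algebra $R_{i-1}$ contains $u_i$. It is stable under $e_i$, since $[e_j,e_i]$ is in the span of $e_1,\ldots,e_{i-1}$ for $j<i$. The derivation $e_i$ is locally nilpotent and sends $u_i$ to a non-zero constant, so Taylor's formula shows that $R_{i-1}$ is the polynomial ring $R_i[u_i]$. Hence $R=R_n[u_1,\ldots,u_n]$.

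Let $L_0\supseteq T$ be the Levi subgroup of $L$ with simple roots $S^p$. It stabilizes every element of $\Div$, hence $X_0$, and it normalizes the span of $e_1,\ldots,e_n$. So for $R=\CC[X_0]$ the algebra $R_n$ is a rational $L_0$-module. Its highest weight vectors are $B$-eigenvectors, i.e.\ multiples of the $\varphi_\chi$. These are killed by $f_\beta$ for $\beta\in S^p$, because $W_\beta=0$. Therefore they span $R_n$, and $R_n=\CC[\Xi]$. For $R=R_F$ we get $R_n=R_F\cap\CC[\Xi]=\CC[\Gamma_F]$.

Setting all $u_i$ equal to zero gives a $T$-equivariant surjective homomorphism $R_F\to\CC[\Gamma_F]$. It sends an element of $F'$ of weight $\chi$ to zero or to a multiple of $\varphi_\chi$, whence the last assertion.
\end{proof}

\section{The spherical roots}\label{s:sigma}

For a frame $F$ we consider the convex cone
\[
V_F=\{\nu\in N\mid \nu\geq0\text{ on }\Gamma_F,\text{ and }\nu\leq0\text{ on }S^a\}.
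\]
We call a discrete valuation $v$ of $\CC(X)$, possibly trivial, {\em $\fp$-stable} if $v(\xi g)\geq v(g)$ for all $\xi\in\fp$ and $g\in\CC(X)$. Here $v(0)=+\infty$.

\begin{lemma}\label{lemma:valuations}
The cone $V_F$ is the image under $\rho$ of the set of $\fp$-stable valuations.
\end{lemma}
\begin{proof}
Let $v$ be $\fp$-stable, let $\gamma\in\Phi^+\cup S$ and $D\in\Div$. Let $r$ be the last non-zero term of the sequence $s_D,f_\gamma s_D,f_\gamma^2s_D,\ldots$\ Then $g=s_D/r$ is in $\CC(X)$ and $\ell_\gamma(s_D)=(f_\gamma g)/g$. With (\ref{eq:additive}) this shows that $v\geq0$ on all functions $\ell_\gamma(s)$. So $v\geq0$ on $R_F$, and on $\varphi_{-\alpha}\in W_\alpha$ for $\alpha\in S^a$. Hence $\rho(v)\in V_F$.

Conversely, let $\nu\in V_F$. Proposition~\ref{prop:coordinates} gives a grading $\CC[X_0]=\bigoplus_{\chi\in\Xi}\CC[u]\varphi_\chi$, where $\CC[u]$ is the algebra generated by the $u_\gamma$. The formula
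\[
v\Big(\sum_\chi a_\chi\varphi_\chi\Big)=\min\{\langle\nu,\chi\rangle\mid a_\chi\neq0\}\qquad(a_\chi\in\CC[u])
\]
defines a valuation with $\rho(v)=\nu$, and the same proposition shows that $v\geq0$ on $R_F$. The space $W_\alpha$ is spanned by $W_\alpha^0$ and, if $\alpha\in S_P\sm S^p$, by $u_\alpha$. So $v\geq0$ on $W_\alpha$ for all $\alpha\in S$, by Lemma~\ref{lemma:types}(\ref{types:W}).

Let $\xi$ be in $\fb$, or equal to $f_\alpha$ with $\alpha\in S$. Then $\xi u_\gamma\in R_F$, and $(\xi\varphi_\chi)/\varphi_\chi$ is a constant or lies in $W_\alpha$. The Leibniz rule yields $v(\xi g)\geq v(g)$, first for $g\in\CC[u]\varphi_\chi$, hence for $g\in\CC[X_0]$, and then for quotients of such functions. The derivations satisfying this inequality form a Lie algebra, so $v$ is $\fp$-stable by (K1).
\end{proof}

\begin{theorem}\label{thm:V}
Complete $P$-toroidal embeddings exist. For any such embedding $\oX$ and any frame $F$ we have $V(\oX)=V_F$, and this cone contains $\rho(Z)$ for every prime divisor $Z$ of $\oX$ not meeting $X$.
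\end{theorem}
\begin{proof}
Existence is shown by the usual graph construction, as in \cite[Lemma~5.2]{Pe17}. Let $X'$ be a projective equivariant completion of $X$, given by Chevalley's theorem. Let $M\subseteq\CC[P]$ be the span of the left translates of $s_0$. Take the normalization of the closure, in $X'\times\PP(M^*)$, of the graph of the natural morphism $X\to\PP(M^*)$. The closure of any $D\in\Div$ is mapped into the hyperplane $\{s_0=0\}$, and this hyperplane contains no $P$-orbit.

Now let $\oX$ be any complete $P$-toroidal embedding. A prime divisor $Z$ not meeting $X$ is $P$-stable, so $\fp$ preserves its local ring and the maximal ideal. Thus $\Ord_Z$ is $\fp$-stable, and $\rho(Z)\in V_F$. If an $L$-orbit $Y$ has $P$-stable closure, then all $B$-stable prime divisors containing $Y$ are of this kind, because $\oX$ is $P$-toroidal. So $\Cone_Y\subseteq V_F$.

Conversely, let $v$ be a $\fp$-stable valuation. It has a center on $\oX$ by completeness. The ideal sheaf of the center is preserved by $\fp$, so the center is $P$-stable. It is the closure of an $L$-orbit $Y$, since there are finitely many of these. If $\chi\in\Xi$ is non-negative on $\Cone_Y$, then no pole of $\varphi_\chi$ contains $Y$. By normality $\varphi_\chi$ lies in the local ring of the center, so $v(\varphi_\chi)\geq0$. By duality of polyhedral cones $\rho(v)\in\Cone_Y\subseteq V(\oX)$.
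\end{proof}

\begin{corollary}\label{cor:sigma}
The set $\Sigma$ is well defined and finite, and $S^a\subseteq\Sigma\subseteq\Span_{\QQ_{\geq0}}S$. For any frame $F$ and any $\sigma\in\Sigma\sm S^a$, some negative multiple of $\sigma$ lies in $\Gamma_F$ and is the weight of a non-zero element of $F'$.
\end{corollary}
\begin{proof}
Frames exist by Lemma~\ref{lemma:frame}. Let $C$ be the convex cone generated by $-\Gamma_F$ and $S^a$. By Proposition~\ref{prop:coordinates} it is finitely generated and contained in the simplicial cone $\Span_{\QQ_{\geq0}}S$. By Theorem~\ref{thm:V} it is the dual of $-V(\oX)$, so $\Sigma$ consists of the primitive elements of $\Xi$ on the extremal rays of $C$. A root in $S^a$ spans such a ray, and it is primitive by Lemma~\ref{lemma:types}(\ref{types:a}). Every other extremal ray must contain the opposite of one of the generators of $\Gamma_F$ given by Proposition~\ref{prop:coordinates}.
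\end{proof}

\section{Relations between spherical roots and colors}\label{s:relations}

We begin with the spherical roots supported on one simple root.

\begin{proposition}\label{prop:double}
If $\sigma\in\Sigma\sm S^a$ is a multiple of $\alpha\in S$, then $\alpha\notin\Xi$ and $\alpha^\vee|_\Xi=2\rho(D)$ for some $D\in\Div$. In particular $S\cap\Sigma=S^a$.
\end{proposition}
\begin{proof}
We have $\alpha\notin S^a$, since a ray contains at most one spherical root. By Corollary~\ref{cor:sigma} the algebra $R_{F(s_0)}$ contains $\varphi_\chi$ for some $\chi\in\QQ_{<0}\alpha$. This function is a polynomial in those generators whose weight is a multiple of $\alpha$. Non-zero generators of this kind exist only if $\alpha\in S_P\sm S^p$. Then $\alpha$ moves a single divisor $D$, and the generators in question are $y$ and $f_\alpha y$, where $y=u_\alpha=y_{\alpha,D}$. Put $c=c_{\alpha,D}$ and
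\[
q=c\,f_\alpha y+y^2=c\,\frac{f_\alpha^2s_D}{s_D}-(c-1)y^2.
\]
We have $q\neq0$, for otherwise $\varphi_\chi\in\CC[y]$, against Proposition~\ref{prop:coordinates}. Since $f_\alpha^{c+1}s_D=0$, this forces $c>1$. So $q$ has a double pole along $D$, and no other pole.

From $e_\alpha y=c$ and $e_\alpha f_\alpha y=-2y$ we get $e_\alpha q=0$. Together with (K2) this shows that $q$ is a $B$-eigenvector of weight $-2\alpha$. Therefore $\langle\rho(D),2\alpha\rangle=2$, and $\alpha^\vee|_\Xi=c\rho(D)$ gives $c=2$.

Suppose that $\alpha\in\Xi$. Then $q=-g^2$ with $g\in\CC\varphi_{-\alpha}$, and $(y-g)(y+g)=2(f_\alpha^2s_D)/s_D$ has at most a simple pole along $D$. So one of the two factors is regular on $X$, and $e_\alpha$ sends it to the constant $2$. This is impossible, because the constants are a trivial direct summand of the rational $L$-module $\CC[X]$.
\end{proof}

The next theorem is the essential point.

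\begin{theorem}\label{thm:values}
Let $D$ be a color moved by $\alpha\in S^a$, and let $\sigma\in\Sigma$. Then $\langle\rho(D),\sigma\rangle=1$ if $\sigma$ is a simple root moving $D$, and $\langle\rho(D),\sigma\rangle\leq0$ otherwise.
\end{theorem}

For the proof we need a substitute for the order of vanishing along a formal color. Let $\alpha\in S^a\sm S_P$, let $D^+$ be the unique element of $\Div(\alpha)$, and put $t=1/y_{\alpha,D^+}$. By Lemma~\ref{lemma:types} this is a $B$-eigenvector of weight $\alpha$ with a simple zero along $D^+$. By (\ref{eq:additive}) we have $f_\alpha t=1$.

For $g\in\CC(P)$ regard $g_z=\exp(zf_\alpha)\cdot g$ as a rational function of $z$ with coefficients in $\CC(P)$. Let $\deg g$ be its degree in $z$, i.e.\ the degree of the numerator minus that of the denominator. For instance $t_z=t+z$ and $\deg t=1$. If $g$ is a $T$-eigenvector of weight $\mu$ we set
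\[
w(g)=\langle\alpha^\vee,\mu\rangle-\deg g,
\]
and we set $w(0)=+\infty$. Then $w(gh)=w(g)+w(h)$, and $w(g+h)\geq\min\{w(g),w(h)\}$ if $g$ and $h$ have the same weight.

\begin{lemma}\label{lemma:degree}
We have $w(\varphi_\chi)=\langle\rho(D_\alpha^\infty),\chi\rangle$ for all $\chi\in\Xi$. For any $T$-eigenvector $g\in\CC(P)$ and any $\gamma\in\Phi^+\cup S$ different from $\alpha$ we have
\[
w(f_\alpha g)\geq w(g)-1,\qquad w(f_\gamma g)\geq w(g),\qquad w(\ell_\gamma(t))\geq1.
\]
\end{lemma}
\begin{proof}
Let $n=\langle\rho(D^+),\chi\rangle$. By (\ref{eq:additive}) the function $\varphi_\chi t^{-n}$ is killed by $f_\alpha$. So $\deg\varphi_\chi=n$, which is the first assertion. Since $(f_\alpha g)_z=dg_z/dz$, we have $\deg f_\alpha g\leq\deg g-1$. This is the first inequality, as $\langle\alpha^\vee,\alpha\rangle=2$.

Put $m=-\langle\alpha^\vee,\gamma\rangle$. Up to a scalar, $f_\gamma$ is an iterated bracket of elements $f_\beta$ with $\beta\in S\sm\{\alpha\}$. So (K3) and the Leibniz rule give $(\ad f_\alpha)^{m+1}f_\gamma=0$. The identity $p\cdot(\xi g)=(\Ad(p)\xi)(p\cdot g)$, for $p\in P$ and $\xi\in\fp$, now yields
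\[
(f_\gamma g)_z=\sum_{k=0}^{m}\frac{z^k}{k!}\,\xi_k(g_z),\qquad\text{where }\xi_k=(\ad f_\alpha)^kf_\gamma
\]
and $\xi_k$ is extended to $\CC(P)(z)$ by $\xi_k(z)=0$. Such a derivation does not raise the degree in $z$. Therefore $\deg f_\gamma g\leq\deg g+m$, which is the second inequality.

For $g=t$ the functions $\xi_k(t+z)=\xi_k(t)$ do not involve $z$. Hence $\deg f_\gamma t\leq m$ and $\deg\ell_\gamma(t)\leq m-1$, which is the third inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
If $\sigma$ is a simple root moving $D$, then $\sigma\in S^a$ by Proposition~\ref{prop:double}, and Lemma~\ref{lemma:types}(\ref{types:a}) applies. We prove the inequality in the remaining cases.

Suppose first that $D\in\Div$. If $\sigma\in S^a$ we use Lemma~\ref{lemma:types}(\ref{types:a}) again. Otherwise take the frame $F=F(s)$ of Lemma~\ref{lemma:frame}, with $s=\prod_{E\neq D}s_E$. Its elements are regular along $D$, and so are their derivatives. Hence $\rho(D)\geq0$ on $\Gamma_F$, and Corollary~\ref{cor:sigma} gives $\langle\rho(D),\sigma\rangle\leq0$.

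Suppose now that $D=D_\alpha^\infty$. By Lemma~\ref{lemma:degree} we have $w\geq0$ on $\ell_\gamma(\Eig)$ for all $\gamma\neq\alpha$ in $\Phi^+\cup S$. If $\sigma\in S^a\sm\{\alpha\}$ then $\varphi_{-\sigma}\in W_\sigma$, so $w(\varphi_{-\sigma})\geq0$ as required. For $\sigma\notin S^a$ it is enough to find a frame $F$ such that $w\geq0$ on $F'$. Indeed $w$ is then non-negative on all $T$-eigenvectors of $R_F$, so $\rho(D)\geq0$ on $\Gamma_F$, and Corollary~\ref{cor:sigma} applies.

Let $\Phi_0^+=\{\gamma\in\Phi^+\mid\langle\gamma^\vee,\alpha\rangle=0\}$. Since $\langle\beta^\vee,\alpha\rangle\leq0$ for all $\beta\in S_P$, these are the roots supported on simple roots orthogonal to $\alpha$. Put $s=\prod_{E\neq D^+}s_E$ and
\[
F=\{\ell_\gamma(t)\mid\gamma\in\Phi^+\}\cup\{\ell_\gamma(s)\mid\gamma\in\Phi_0^+\}.
\]
Property (F1) holds for each of the two sets, as in Lemma~\ref{lemma:frame}. For (F2) take $u_\gamma=\ell_\gamma(t)$ if $\gamma\in\Psi\sm\Phi_0^+$. If $\gamma\in\Psi\cap\Phi_0^+$ take $u_\gamma=\ell_\gamma(s)$, as Lemma~\ref{lemma:frame} allows. So $F$ is a frame.

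By Lemma~\ref{lemma:degree} we have $w\geq0$ on $F$ and on $f_\beta F$ for $\beta\in S\sm\{\alpha\}$, and also
\[
w(f_\alpha\ell_\gamma(t))\geq w(\ell_\gamma(t))-1\geq0.
\]
Finally $f_\alpha\ell_\gamma(s)=0$ for $\gamma\in\Phi_0^+$, because $f_\alpha$ kills $s$ and commutes with $f_\gamma$ by (K3). So $w\geq0$ on $F'$.
\end{proof}

\begin{corollary}\label{cor:orthogonal}
Let $\alpha,\beta\in S$ be orthogonal, and suppose that a positive multiple of $\alpha+\beta$ is in $\Sigma$. Then $\alpha^\vee|_\Xi=\beta^\vee|_\Xi$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:sigma}, some non-zero element of $F(s_0)'$ has weight proportional to $\alpha+\beta$. No root has support $\{\alpha,\beta\}$, so up to exchanging $\alpha$ and $\beta$ this element is $f_\alpha\ell_\beta(s_0)$. By (\ref{eq:additive}) there is $D\in\Div$ such that $q=f_\alpha y_{\beta,D}$ is not zero. Since $f_\alpha$ and $f_\beta$ commute,
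\[
q=f_\alpha y_{\beta,D}=\frac{f_\alpha f_\beta s_D}{s_D}-y_{\alpha,D}\,y_{\beta,D}=f_\beta y_{\alpha,D}.
\]
So both roots move $D$, and $q$ has a double pole along $D$.

For $\delta\in S_P\sm\{\alpha\}$ we have $e_\delta q=f_\alpha e_\delta y_{\beta,D}=0$, because $e_\delta y_{\beta,D}$ is constant. By symmetry $e_\delta q=0$ for $\delta\in S_P\sm\{\beta\}$ too. Thus $q$ is a $B$-eigenvector, and $\langle\rho(D),\alpha+\beta\rangle=2$. By Theorem~\ref{thm:values} neither $\alpha$ nor $\beta$ is in $S^a$. By Lemma~\ref{lemma:types}(\ref{types:b}) both $\alpha^\vee|_\Xi$ and $\beta^\vee|_\Xi$ are multiples of $\rho(D)$. They take value $2$ on $\alpha+\beta$, so both are equal to $\rho(D)$.
\end{proof}

\section{Spherical systems and Luna's axioms}\label{s:axioms}

The {\em homogeneous spherical datum} of $\kmG/\kmH$ is $(S^p,\Sigma,\A,\Xi,\rho|_\A)$. Its {\em spherical system} is obtained by replacing $\Xi$ with $\Span_\ZZ\Sigma$ and restricting all functionals. The following is \cite[Theorem~17.5]{Pe17}, with Definitions~17.3 and~17.4 of loc.cit.\ written out.

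\begin{theorem}\label{thm:main}
The set $\Sigma$ is a finite set of primitive elements of $\Xi$, the set $\A$ is finite, $\rho(\A)$ is contained in $\Hom_\ZZ(\Xi,\ZZ)$, and the following axioms hold.
\begin{itemize}
\item[(A1)] If $D\in\A$ and $\sigma\in\Sigma$ then $\langle\rho(D),\sigma\rangle\leq1$, with equality only if $\sigma\in S$.
\item[(A2)] If $\alpha\in S\cap\Sigma$ then $\A(\alpha)=\{D\in\A\mid\langle\rho(D),\alpha\rangle=1\}$ has exactly two elements, whose functionals add up to $\alpha^\vee|_\Xi$.
\item[(A3)] The sets $\A(\alpha)$ with $\alpha\in S\cap\Sigma$ cover $\A$.
\item[($\Sigma$1)] If $\alpha\in S$ and $2\alpha\in\Sigma$, then $\alpha^\vee$ takes even values on $\Xi$.
\item[($\Sigma$2)] If $\alpha,\beta\in S$ are orthogonal and $\Sigma$ contains $\alpha+\beta$ or $\frac12(\alpha+\beta)$, then $\alpha^\vee$ and $\beta^\vee$ agree on $\Xi$.
\item[(S)] Each $\sigma\in\Sigma$ is compatible with $S^p$, i.e.\ it is a spherical root of some standard spherical subgroup of finite type having the same set $S^p$.
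\end{itemize}
Moreover the datum is of finite type. This means that there are subsets $A_1\subseteq\A$ and $S_2\subseteq S\sm(\Sigma\cup S^p)$ such that:
\begin{enumerate}
\item\label{main:eta} some linear combination $\eta$, with positive rational coefficients, of the $\rho(D)$ for $D\in A_1$ and the $\alpha^\vee|_\Xi$ for $\alpha\in S_2$ is positive on $\Sigma$;
\item\label{main:finite} the set $S_1\cup S_2\cup S^p$ is of finite type, where $S_1=\{\alpha\in S\cap\Sigma\mid\A(\alpha)\subseteq A_1\}$.
\end{enumerate}
The same assertions hold for the spherical system.
\end{theorem}
\begin{proof}
All conditions are preserved when $\Xi$ is replaced by $\Span_\ZZ\Sigma$, so we only consider the datum. The set $\Sigma$ is finite by Corollary~\ref{cor:sigma}. The other preliminary assertions hold by construction, and so does (S), where the subgroup can be $\kmH$ itself.

We have $S\cap\Sigma=S^a$ by Proposition~\ref{prop:double}. Theorem~\ref{thm:values} then gives (A1), and shows that $\A(\alpha)$ is the set of colors moved by $\alpha$. This gives (A3), and with Lemma~\ref{lemma:types}(\ref{types:a}) it gives (A2). Axiom ($\Sigma$1) follows from Proposition~\ref{prop:double}, and ($\Sigma$2) from Corollary~\ref{cor:orthogonal}.

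Let $\tau$ be a non-trivial linear combination of spherical roots with non-negative integer coefficients. Then $\tau\neq0$ by Corollary~\ref{cor:sigma}, so $\varphi_{-\tau}$ has a pole on a complete $P$-toroidal embedding. By Theorem~\ref{thm:V} this pole meets $X$. In other words $\langle\rho(D),\tau\rangle>0$ for some $D\in\Div$. By Farkas' lemma, some linear combination $\eta=\sum_{D\in\Div}a_D\rho(D)$ with non-negative rational coefficients is positive on $\Sigma$. After a small perturbation all $a_D$ are positive.

As in \cite{Pe17}, we take $A_1=\A\cap\Div$, and let $S_2$ be the set of simple roots moving an element of $\Div\sm\A$. It meets neither $\Sigma$ nor $S^p$. Every $D\in\Div$ is moved by some simple root, by (K1) and because $X$ is homogeneous. By Lemma~\ref{lemma:types}(\ref{types:b}), a root $\alpha$ moving $D\in\Div\sm\A$ lies in $S_P$, and $\alpha^\vee|_\Xi$ is a positive multiple of $\rho(D)$. So $\eta$ has the form required in (\ref{main:eta}), and $S_2\subseteq S_P$.

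If $\alpha\in S^a\sm S_P$ then $D_\alpha^\infty\in\A(\alpha)\sm A_1$, so $S_1\subseteq S_P$ too. Hence $S_1\cup S_2\cup S^p$ is contained in $S_P$, which proves (\ref{main:finite}).
\end{proof}

\section{An example}\label{s:example}

We end with a case where (A1) is exactly a Serre relation.

\begin{example}
Let $S=\{\alpha,\beta\}$ and $S_P=\{\beta\}$, with $\langle\beta^\vee,\alpha\rangle=-1$ and $\langle\alpha^\vee,\beta\rangle=-m$, where $m\geq2$. Let $P$ be the quotient of $\kmP$ whose unipotent radical is the Heisenberg group with roots $-\alpha$, $-\alpha-\beta$, $-2\alpha-\beta$, and let $H=L$. Then $X=\CC^3$ has coordinates $x_1,x_2,x_3$ of weights $\alpha+\beta$, $\alpha$, $2\alpha+\beta$ in which
\[
e_\beta=x_1\partial_2,\qquad f_\beta=x_2\partial_1,\qquad f_\alpha=\partial_2+x_1\partial_3.
\]
The set $\Div$ consists of $\{x_1=0\}$, moved by $\beta$, and $D^+=\{x_3=0\}$, moved by $\alpha$. We have $t=x_3/x_1$, and the frame used for $D_\alpha^\infty$ consists of $u=\ell_\beta(t)=-x_2/x_1$. Since $f_\beta u=u^2$ and $f_\alpha u=-1/x_1$, we get $R_F=\CC[u,x_1^{-1}]$ and $\Sigma=\{\alpha,\alpha+\beta\}$. Finally
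\[
\langle\rho(D_\alpha^\infty),\alpha+\beta\rangle=2-m.
\]
Thus (A1) amounts to $m\geq2$. This is also the condition for these vector fields to satisfy $(\ad f_\alpha)^{m+1}f_\beta=0$, because $(\ad f_\alpha)^2f_\beta=-2\partial_3$ is non-zero and commutes with $f_\alpha$.
\end{example}

\end{document}
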